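\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[left=1.0in, right=1.0in, top=1.25in, bottom=1.25in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{\indent\sc Theorem}[section]
\newtheorem{lemm}[theo]{\indent\sc Lemma}
\newtheorem{cor}[theo]{\indent\sc Corollary}
\newtheorem{prop}[theo]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{\indent\sc Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\A}{\mathcal A}

\begin{document}

\title[Centralizer Algebras of Temperley-Lieb-Jones Categories]{Centralizer Algebras of Temperley-Lieb-Jones Categories: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghosh and C.~Jones determined the universal $C^*$-completions of the diagonal corners of the tube algebra of $TLJ(\delta)$, $\delta\ge 2$. We give a short, self-contained proof of their theorem. The $k^{th}$ corner is generated by one normal element, the rotation compressed by the Jones-Wenzl idempotent. Wenzl's recursion places this element in a unitary $2\times 2$ matrix, which shows that its spectrum is the unit circle together with a real-linear image of the spectrum in weight $k-2$. The spaces of Ghosh and Jones thus appear as explicit subsets of the plane, with no need to classify representations or to compute limits of characters.
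\end{abstract}

\maketitle

\section{Introduction}

Ocneanu's tube algebra \cite{O} attaches to a rigid $C^*$-tensor category a $*$-algebra $\A$ whose representations describe unitary half-braidings \cite{PSV}. It has a unital corner $\A_{k,k}$, called a \textit{centralizer algebra}, for each simple object $k$. The corner at the tensor unit is the fusion algebra. Ghosh and C.~Jones \cite{GJ} showed that the representations of this corner which come from $\A$ are the admissible representations of Popa and Vaes \cite{PV}, and they studied the completions $C^*(\A_{k,k})$ of all the corners in the norm given by representations of $\A$.

The basic examples of infinite depth are the Temperley-Lieb-Jones categories $TLJ(\delta)$ with $\delta\ge2$. Their annular Hilbert space representations were analyzed by V.~Jones \cite{Jo} and by Jones and Reznikoff \cite{JR}. Building on that analysis, Ghosh and Jones identified every $C^*(\A_{k,k})$ with the continuous functions on one of the following spaces, which are given in \cite{GJ} by pictures and gluing instructions.

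\begin{enumerate}
\item $X_0=Y_0=[-\delta,\delta]$.
\item For $k$ odd, $X_k$ is a disjoint union of $\frac{k+1}{2}$ circles.
\item For $k>0$ even, $X_k$ consists of $\frac k2$ disjoint circles and an interval, whose ends are attached to two distinct points of one of the circles.
\item For $k>0$, $Y_k$ consists of $k+1$ arcs which have the same two endpoints and are otherwise disjoint.
\end{enumerate}

From now on $\A$ is the tube algebra of $TLJ(\delta)$, and the index $k$ refers to the Jones-Wenzl idempotent $f_k$.

\begin{theo}[Ghosh-Jones {\cite[Theorem 1.1]{GJ}}]\label{main}
For every $k\ge0$, the algebra $C^*(\A_{k,k})$ is isomorphic to $C(X_k)$ when $\delta>2$, and to $C(Y_k)$ when $\delta=2$.
\end{theo}

The original proof classifies the irreducible lowest weight modules, computing their inner products by a diagrammatic recursion. It then evaluates the resulting characters on a basis of $\A_{k,k}$, checks that they are distinct, and finds the topology by following sequences of characters into the degenerate parameters. For $\delta>2$ there is a second approach to the structure of $\A$, due to Neshveyev and Yamashita \cite{NY}. It passes through the Drinfeld double of quantum $SU(2)$ and relies on Pusz's classification \cite{Pu} of the unitary representations of the quantum Lorentz group.

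Our proof replaces these steps by one identity. For $k\ge1$, let $z_k=f_k\rho f_k$ be the compression of the one-click rotation $\rho$. Wenzl's recursion splits both $f_{k-1}\otimes1$ and $1\otimes f_{k-1}$ into a copy of $f_k$ and a copy of $f_{k-2}$. Since $\rho$ carries the first of these projections to the second, it becomes a unitary matrix
$$\begin{pmatrix} z_k & a_k\\ a_k^* & -L_k(z_{k-2})^*\end{pmatrix},$$
where $L_k$ is an explicit invertible real-linear contraction of $\C$. It follows that $z_k$ is normal, that it generates $\A_{k,k}$, and that its spectrum $S_k$ satisfies
$$S_k=\T\cup L_k(S_{k-2}),$$
with $\T$ the unit circle. The two cases of the theorem differ only in whether the ellipse $L_k(\T)$ touches $\T$. The pictures show $S_3$ and $S_4$.

\begin{center}
\begin{tikzpicture}[scale=0.85]
\begin{scope}
\draw (0,0) circle (1); \draw (0,0) ellipse (0.286 and 0.667);
\node at (0,-1.45) {\small $k=3,\ \delta=5/2$};
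\end{scope}
\begin{scope}[xshift=3.6cm]
\draw (0,0) circle (1); \draw (0,0) ellipse (0.588 and 0.4); \draw (-0.588,0)--(0.588,0);
\node at (0,-1.45) {\small $k=4,\ \delta=5/2$};
\end{scope}
\begin{scope}[xshift=7.2cm]
\draw (0,0) circle (1); \draw (0,0) ellipse (0.333 and 1);
\node at (0,-1.45) {\small $k=3,\ \delta=2$};
\end{scope}
\begin{scope}[xshift=10.8cm]
\draw (0,0) circle (1); \draw (0,0) ellipse (1 and 0.5); \draw (-1,0)--(1,0);
\node at (0,-1.45) {\small $k=4,\ \delta=2$};
\end{scope}
\end{tikzpicture}
\end{center}

Several ingredients have earlier sources. The element $z_k$ is the basis element $x^k_{k,1}$ of \cite{GJ}, where its values on characters are computed and used to recognize limit points. Filtering by through strings and inducing from a lowest weight are standard \cite{GL, Jo}, and positivity is obtained from a product of one-step factors in \cite{JR, GJ}, as it is here. The matrix above has the form of Halmos's unitary dilation \cite{H}, and can be viewed as one block of the half-braiding with a single string (compare \cite{PSV}). Working with operators that raise, lower or preserve the weight goes back to the theory of the Lorentz group; see \cite{GP}. We have not found in the literature the observation that this one matrix makes each corner singly generated and determines its spectrum. The proof assumes only the basic properties of Jones-Wenzl idempotents and the continuous functional calculus.

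Section 2 recalls the facts about $TLJ(\delta)$ that we need. Section 3 constructs the unitary matrix and shows that $z_k$ generates its corner. Section 4 proves the recursion for the spectrum, and Section 5 deduces Theorem \ref{main}.

\section{Preliminaries: Temperley-Lieb-Jones Categories}

Fix $\delta\ge2$. The quantum integers are defined by $[0]=0$, $[1]=1$ and $[n+1]=\delta[n]-[n-1]$. Since $[n+1]-[n]=[n]-[n-1]+(\delta-2)[n]$, induction gives
\begin{equation}\label{gap}
[n]\ge[n-1]+1\quad\text{for } n\ge2,\ \text{with equality if and only if }\delta=2.
\end{equation}

Temperley-Lieb diagrams are read from bottom to top. The product $xy$ places $x$ above $y$, a closed loop is worth $\delta$, and $*$ is the conjugate-linear extension of the reflection exchanging top and bottom. For $1\le j\le n-1$, let $\cup_j$ be the diagram from $n-2$ points to $n$ points with a cup joining the top points $j$ and $j+1$, and let $\cap_j=\cup_j^*$. The value of $n$ will be clear from the context.

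The simple objects of $TLJ(\delta)$ are the Jones-Wenzl idempotents $f_n$, $n\ge0$, where $f_0$ is the empty diagram. We use the following standard properties \cite{W, KL}. Each $f_n$ is a self-adjoint idempotent in which the identity diagram has coefficient $1$, and $f_n\cup_j=0$ for $1\le j\le n-1$. In particular, $f_n$ absorbs a smaller Jones-Wenzl idempotent placed on consecutive strings. For $k\ge2$, put
$$c_k=\frac{[k-1]}{[k]},\qquad P=f_{k-1}\otimes1,\qquad Q=1\otimes f_{k-1},\qquad v=\sqrt{c_k}\,P\cup_{k-1},\qquad v'=\sqrt{c_k}\,Q\cup_1 .$$
Wenzl's recursion, the partial trace formula, and their mirror images then read
\begin{equation}\label{wenzl}
P=f_k+vv^*,\qquad Q=f_k+v'v'^*,\qquad v^*v=v'^*v'=f_{k-2}.
\end{equation}
Note also that $f_kv=f_kv'=0$, $vf_{k-2}=v$ and $v'f_{k-2}=v'$.

We need one more coefficient of $f_n$. It is well known (see \cite{Mor}), and has a quick proof.

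\begin{lemm}\label{coeff}
For $n\ge2$, the coefficient of $\cup_1\cap_{n-1}$ in $f_n$ is $(-1)^{n-1}/[n]$.
\end{lemm}

\begin{proof}
Let $g_j$ be the coefficient of $\cup_1\cap_j$ for $1\le j\le n-1$, and set $g_0=1$, $g_n=0$. Taking the coefficient of $\cup_1$ in $f_n\cup_j=0$ gives $g_{j-1}+\delta g_j+g_{j+1}=0$; the term $g_0$ is the contribution of the identity diagram. Hence $g_{n-j}=(-1)^{j-1}[j]g_{n-1}$ for $0\le j\le n$. Now take $j=n$.
\end{proof}

\section{The Tube Algebra}

The \textit{tube algebra} is the vector space
$$\A=\bigoplus_{m,n\ge0}\A_{m,n},\qquad \A_{m,n}=\bigoplus_{j\ge0}Mor(f_j\otimes f_m,\ f_n\otimes f_j),$$
with the following operations. For an object $\alpha$ and $h\in Mor(\alpha\otimes f_m, f_n\otimes\alpha)$, let $\Psi(h)=\sum_V(1\otimes V^*)h(V\otimes1)\in\A_{m,n}$, where $V$ runs over a family of isometries from the objects $f_j$ into $\alpha$ with $\sum_V VV^*=1$. The product of homogeneous elements $x\in\A_{m,n}$ and $y\in\A_{l,m}$ is $\Psi((x\otimes1)(1\otimes y))$, and products with unmatched weights are zero. The involution takes the adjoint morphism and bends its two $f_j$ legs back into position. It is written $\#$ in \cite{GJ}; we write $*$.

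It is easier to compute on a cylinder. Let $ATL_{m,n}$ have as a basis the non-crossing diagrams on a cylinder with $m$ bottom points, $n$ top points and no contractible loops, up to isotopy fixing the boundary. Diagrams are multiplied by stacking, with contractible loops worth $\delta$, and $*$ is again reflection. Cutting along a vertical \textit{seam} displays the cylinder as a rectangle, with the marked points numbered from the left. The following dictionary is standard (compare \cite{DGG}).

\begin{lemm}
There are identifications $\A_{m,n}=f_n\,ATL_{m,n}\,f_m$ preserving products and adjoints.
\end{lemm}

\begin{proof}
Given $h\in Mor(\alpha\otimes f_m,f_n\otimes\alpha)$, join its two $\alpha$ legs across the seam. Sliding the isometries $V$ around the cylinder shows that $h$ and $\Psi(h)$ give the same result, so this map takes products to stacking. It takes the involution to reflection by definition. For the inverse, cut a cylinder diagram along the seam, regard the cut strings as the two $\alpha$ legs, and apply $\Psi$. An isotopy changes the cut diagram by planar isotopies and by moving cups and caps across the seam. The latter moves replace $h(s\otimes1)$ by $(1\otimes s)h$ for some morphism $s$. These two have the same image under $\Psi$, as one sees by expanding $s$ in the isometries $V$. So the inverse is well defined.
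\end{proof}

Thus $f_k$ is the unit of $\A_{k,k}$, and $\A_{m,n}=0$ unless $m-n$ is even. We name three more diagrams.
\begin{itemize}
\item For $k\ge1$, the \textit{rotation} $\rho=\rho_k\in ATL_{k,k}$ joins bottom point $j$ to top point $j+1$ for $j<k$, and bottom point $k$ to top point $1$ across the seam. It is unitary.
\item For $k\ge2$, the diagram $\cup_0\in ATL_{k-2,k}$ joins the top points $k$ and $1$ across the seam, and its other strings miss the seam. We put $\cap_0=\cup_0^*$.
\item The diagram $\ell\in ATL_{0,0}$ is a single non-contractible loop.
\end{itemize}
By isotopy, for $k\ge2$ we have
\begin{equation}\label{iso1}
\rho P=Q\rho,\qquad \rho\,\cup_{k-1}=\cup_0=\rho^*\cup_1 .
\end{equation}
Likewise $\cap_0\cup_1=\ell$ when $k=2$, while for $k\ge3$
\begin{equation}\label{iso2}
\cap_0\cup_1=\rho_{k-2},\qquad \cap_0\cup_{k-1}=\rho_{k-2}^*.
\end{equation}

\begin{defi}
Set $z_0=\ell/\delta$, $z_k=f_k\rho f_k$ for $k\ge1$, and $a_k=\sqrt{c_k}\,f_k\cup_0$ for $k\ge2$. Define real-linear maps of $\C$ by
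$$L_2(\lambda)=-\lambda,\qquad L_k(\lambda)=-\frac{[k-1]\lambda+(-1)^k\bar\lambda}{[k]}\quad(k\ge3).$$
For $k\ge2$, let $w_k=L_k(z_{k-2})\in\A_{k-2,k-2}$, where $\bar\lambda$ is replaced by $z_{k-2}^*$.
\end{defi}

Let $\D$ be the closed unit disc. Put $\epsilon=1$ if $k$ is even and $\epsilon=i$ if $k$ is odd.

\begin{lemm}\label{L}
Each $L_k$ is invertible and maps $\D$ into $\D$. For $k\ge3$ and $\lambda\in\D$, we have $|L_k(\lambda)|=1$ if and only if $\delta=2$ and $\lambda=\pm\epsilon$, and in that case $L_k(\lambda)=-\lambda$.
\end{lemm}

\begin{proof}
For $k\ge3$, the map $-L_k$ multiplies the axis $\mathbb R\epsilon$ by $([k-1]+1)/[k]$ and the perpendicular axis by $([k-1]-1)/[k]$. By \eqref{gap}, the second factor lies in $(0,1)$, and the first lies in $(0,1]$ and equals $1$ only for $\delta=2$.
\end{proof}

The next proposition is the only computation with annular diagrams in the proof.

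\begin{prop}\label{unitary}
For $k\ge2$ we have $a_k\in\A_{k-2,k}$, and the matrix
$$U=\begin{pmatrix} z_k & a_k\\ a_k^* & -w_k^*\end{pmatrix}\qquad\text{satisfies}\qquad U^*U=UU^*=\begin{pmatrix} f_k&0\\0&f_{k-2}\end{pmatrix}.$$
\end{prop}

\begin{proof}
Consider the rows $R=(f_k\ \ v)$ and $R'=(f_k\ \ v')$. By \eqref{wenzl}, $RR^*=P$, $R'R'^*=Q$ and $R^*R=R'^*R'=\mathrm{diag}(f_k,f_{k-2})$. Since $\rho$ is unitary and $\rho P=Q\rho$, the matrix $R'^*\rho R$ satisfies the asserted equations. We show that it equals $U$.

Its upper left entry is $z_k$. By \eqref{iso1}, the off-diagonal entries are
$$f_k\rho v=\sqrt{c_k}\,f_kQ\rho\,\cup_{k-1}=a_k,\qquad v'^*\rho f_k=\sqrt{c_k}\,\cap_1\rho Pf_k=a_k^*,$$
and the last entry is
$$v'^*\rho v=c_k\,f_{k-2}\cap_0(f_{k-1}\otimes1)\cup_{k-1}f_{k-2}.$$
For $k=2$ this is $\ell/\delta=-w_2^*$. For $k\ge3$, expand $f_{k-1}$ into diagrams. All bottom points of such a diagram except the last are attached to the lower $f_{k-2}$, and all top points except the first are attached to the upper $f_{k-2}$. So a diagram contributes zero if it has a cap anywhere but at the far right, or a cup anywhere but at the far left. Only the identity and $\cup_1\cap_{k-2}$ remain. By \eqref{iso2} they contribute $z_{k-2}^*$ and $z_{k-2}$ respectively. Lemma \ref{coeff} now gives
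$$v'^*\rho v=\frac{[k-1]}{[k]}\left(z_{k-2}^*+\frac{(-1)^k}{[k-1]}\,z_{k-2}\right)=-w_k^*. \qedhere$$
\end{proof}

For a normal element $z$ of a corner and a polynomial $p$ in $\lambda$ and $\bar\lambda$, we write $p(z)$ for the result of substituting $z$ and $z^*$. Constants become multiples of the unit of the corner.

\begin{cor}\label{rel}
Every $z_k$ and $w_k$ is normal. For $k\ge2$ and every polynomial $p$,
$$a_ka_k^*=f_k-z_k^*z_k,\qquad a_k^*a_k=f_{k-2}-w_k^*w_k,\qquad p(z_k)\,a_k=a_k\,p(w_k).$$
\end{cor}

\begin{proof}
The element $z_0$ is self-adjoint, and $z_1=\rho_1$ is unitary. The rest is read off from the entries of $U^*U$ and $UU^*$. The off-diagonal entries say that $z_k^*a_k=a_kw_k^*$ and $z_ka_k=a_kw_k$.
\end{proof}

For $k\ge1$, let $I_k\subseteq ATL_{k,k}$ be the $*$-ideal spanned by the diagrams with fewer than $k$ through strings. The remaining diagrams are the distinct powers of $\rho$, so
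\begin{equation}\label{quot}
ATL_{k,k}/I_k=\C[\rho,\rho^{-1}],\qquad f_k\mapsto1,\qquad z_k\mapsto\rho .
\end{equation}
Similarly, $\A_{0,0}=ATL_{0,0}$ is the polynomial algebra $\C[z_0]$.

\begin{prop}\label{gen}
\
\begin{enumerate}
\item If $n>m$ and $n-m$ is even, then $\A_{m,n}=a_n\A_{m,n-2}$.
\item Every element of $\A_{k,k}$ has the form $p(z_k)$. In particular, $\A_{k,k}$ is commutative.
\end{enumerate}
\end{prop}

\begin{proof}
A diagram $D\in ATL_{m,n}$ with fewer than $n$ through strings has a string with both ends on top. An innermost such string joins cyclically adjacent points, so $D=\cup_jD'$ for some $0\le j\le n-1$. Since $f_n\cup_j=0$ for $j\ne0$, we get
\begin{equation}\label{peel}
f_nDf_m\in a_n\A_{m,n-2}.
\end{equation}
This proves (1).

Statement (2) is clear for $k=0,1$, as $I_1=0$. Let $k\ge2$ and $x\in\A_{k,k}$. By \eqref{quot}, we may subtract a polynomial in $z_k,z_k^*$ and assume $x\in I_k$. Then \eqref{peel} and the adjoint of (1) give $x=a_kya_k^*$ with $y\in\A_{k-2,k-2}$. By induction, and because $L_k$ is invertible, $y=p(w_k)$ for some $p$. Corollary \ref{rel} yields $x=p(z_k)(f_k-z_k^*z_k)$.
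\end{proof}

\section{Representations}

For $x\in\A$, let $\|x\|_u$ be the supremum of $\|\pi(x)\|$ over all $*$-representations $\pi$ of $\A$ on Hilbert spaces. Its finiteness is a general fact \cite{GJ, PSV}, but here it can be seen directly.

\begin{lemm}\label{bdd}
Suppose $\A$ acts on a vector space with a positive semidefinite Hermitian form satisfying $\langle x\xi,\eta\rangle=\langle\xi,x^*\eta\rangle$. Then each $x\in\A$ acts boundedly, with a bound depending only on $x$.
\end{lemm}

\begin{proof}
By Proposition \ref{gen}, the elements $f_k$, $z_k$, $a_k$ and their adjoints generate $\A$. For each of these elements $x$, Corollary \ref{rel} provides $y\in\A$ such that $x^*x+y^*y$ is a projection. (For $z_0$ take $y=a_2$, and for $f_k$ and $z_1$ take $y=0$.) So each generator acts as a contraction.
\end{proof}

\begin{defi}
Let $C^*(\A)$ be the Hausdorff completion of $\A$ for $\|\cdot\|_u$, and let $C^*(\A_{k,k})=f_kC^*(\A)f_k$ be the closure of the image of $\A_{k,k}$. We write $S_k$ for the spectrum of $z_k$ in $C^*(\A_{k,k})$.
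\end{defi}

These are the completions considered in \cite{GJ}. Each $z_k$ is a normal contraction which generates its corner, so $S_k\subseteq\D$ and
\begin{equation}\label{gelfand}
C^*(\A_{k,k})\cong C(S_k).
\end{equation}
To compute $S_k$, we first construct some representations.

\begin{lemm}\label{exist}
We have $[-1,1]\subseteq S_0$, and $\T\subseteq S_k$ for $k\ge1$.
\end{lemm}

\begin{proof}
Fix $k$, and let $\lambda\in[-1,1]$ if $k=0$, or $\lambda\in\T$ if $k\ge1$. There is a unital $*$-homomorphism $\chi:\A_{k,k}\to\C$ with $\chi(z_k)=\lambda$. For $k=0$ this holds because $\A_{0,0}=\C[z_0]$. For $k\ge1$ we obtain $\chi$ from \eqref{quot}, so that it vanishes on $I_k\cap\A_{k,k}$.

We claim that $\chi(x^*x)\ge0$ for all $x\in\A_{k,n}$, where we may assume that $n-k$ is even. If $n<k$, then $x^*x\in I_k$ and $\chi(x^*x)=0$. If $n=k$, then $\chi(x^*x)=|\chi(x)|^2$. To treat $n>k$, set $M_k=\mathrm{id}$ and $M_n=L_n\circ M_{n-2}$. For every polynomial $p$,
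\begin{equation}\label{slide}
p(z_n)\,x=x\,p(M_n(z_k))\qquad(n\ge k,\ x\in\A_{k,n}).
\end{equation}
Indeed, for $n=k$ this is commutativity of $\A_{k,k}$. For $n>k$ it follows by induction from Corollary \ref{rel}, on writing $x=a_ny$ with $y\in\A_{k,n-2}$. With $x=a_ny$ as before, we apply \eqref{slide} to $y$ and find
$$\chi(x^*x)=\chi\big(y^*(f_{n-2}-w_n^*w_n)y\big)=\big(1-|M_n(\lambda)|^2\big)\,\chi(y^*y).$$
Lemma \ref{L} gives $|M_n(\lambda)|\le1$, so the claim follows by induction on $n$.

The form $\langle x,y\rangle=\chi(y^*x)$ on $\A f_k=\bigoplus_n\A_{k,n}$ is therefore positive semidefinite, the summands being orthogonal. By Lemma \ref{bdd}, left multiplication defines a $*$-representation of $\A$ on the associated Hilbert space. The class of $f_k$ is a unit vector fixed by $f_k$. It is an eigenvector of $z_k$ with eigenvalue $\lambda$, since $\|z_k-\lambda f_k\|^2=|\chi(z_k)-\lambda|^2=0$ for this form. Hence $\lambda\in S_k$.
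\end{proof}

\begin{theo}\label{spec}
We have $S_0=[-1,1]$, $S_1=\T$, and $S_k=\T\cup L_k(S_{k-2})$ for $k\ge2$.
\end{theo}

\begin{proof}
The first two equalities follow from Lemma \ref{exist}, since $z_0$ is a self-adjoint contraction and $z_1$ is unitary. Let $k\ge2$. The normal elements $z_k$ and $w_k$ have spectra $S_k$ and $L_k(S_{k-2})$ in their respective corners, and both sets lie in $\D$. By Lemma \ref{exist}, it suffices to show that they have the same points in the open disc.

Let $g\in C(\D)$. Polynomial approximation in Corollary \ref{rel} gives $g(z_k)a_k=a_kg(w_k)$ in $C^*(\A)$. Call this element $b$, and put $h(\lambda)=|g(\lambda)|^2(1-|\lambda|^2)$. Then
$$bb^*=h(z_k),\qquad b^*b=h(w_k).$$
So $h$ vanishes on one of the two spectra if and only if it vanishes on the other. If a point of the open disc belonged to just one of them, we would get a contradiction by choosing $g$ to be $1$ at that point and $0$ on the other spectrum.
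\end{proof}

\section{The Spaces $X_k$ and $Y_k$}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{gelfand}, we only have to identify $S_k$ up to homeomorphism. By Theorem \ref{spec}, $S_0$ is an interval, $S_1$ is a circle, and $S_2=\T\cup[-1,1]$ is a circle with a diameter. This settles $k\le2$ for every $\delta\ge2$. Let $k\ge3$.

Suppose $\delta>2$. By Lemma \ref{L}, $L_k(S_{k-2})$ is a homeomorphic copy of $S_{k-2}$ inside the open disc. So $S_k$ is the disjoint union of this copy and a circle, and $S_k\cong X_k$ by induction.

Suppose $\delta=2$. We show that $S_k$ consists of $k+1$ arcs from $\epsilon$ to $-\epsilon$ which meet only at their ends. This holds for $S_1$ and $S_2$. By Lemma \ref{L}, the homeomorphism $L_k$ exchanges $\epsilon$ and $-\epsilon$ and sends the rest of $S_{k-2}$ into the open disc. Hence $L_k(S_{k-2})$ consists of $k-1$ such arcs, and the two halves of $\T$ supply two more. Thus $S_k\cong Y_k$.
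\end{proof}

\textbf{Remark.} The recursion can be solved explicitly. Using $[k-1][r-1]+[s-1]=[k-2][r]$ for $r+s=k$, one finds that for $k\ge1$
$$S_k=\bigcup_{\substack{r+s=k\\ r\ge s\ge0}}E_{r,s},\qquad E_{r,s}=\left\{\frac{[r]\,\omega+(-1)^k[s]\,\bar\omega}{[k]}\ :\ \omega\in\T\right\}\quad(r>s),\qquad E_{r,r}=\frac{[r]}{[k]}\,[-\delta,\delta].$$
These sets agree with the values of $x^k_{k,1}$ computed in \cite[Lemma 5.11]{GJ}. The ellipse $E_{r,s}$ corresponds to the modules of lowest weight $r-s$, and the segment to those of lowest weight $0$.

\medskip

\textbf{Remark.} The off-diagonal spaces are left undescribed in the remark closing Section 5 of \cite{GJ}, and the same relations determine them. Let $n>k$ with $n-k$ even, and put $b=a_na_{n-2}\cdots a_{k+2}$. Then $\A_{k,n}=b\,\A_{k,k}$. By Corollary \ref{rel} and \eqref{slide}, $b^*b$ is the function $\prod_j(1-|M_j|^2)$ on $S_k$, where $j=k+2,k+4,\dots,n$. As the $L_j$ are linear contractions, this function is nonzero exactly on $O=\{\lambda\in S_k:|L_{k+2}(\lambda)|<1\}$. The map $by\mapsto(b^*b)^{1/2}y$ therefore identifies $f_nC^*(\A)f_k$ with $C_0(O)$ as a right Hilbert $C(S_k)$-module. By \eqref{slide}, a function $g\in C(S_n)$ acts on the left as multiplication by $g\circ M_n$.

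\end{document}
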